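\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\parskip\medskipamount

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}\def\sI{\mathsf{I}}
\def\sd{\mathsf{d}}\def\cB{\mathcal{B}}\def\fg{\mathfrak{g}}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\wt{\widetilde}
\DeclareMathOperator\Cl{\mathsf{Cl}}
\DeclareMathOperator\disp{\mathsf{Disp}}
\DeclareMathOperator\proj{\mathsf{proj}}
\DeclareMathOperator\Aut{\mathsf{Aut}}
\DeclareMathOperator\hgt{\mathsf{ht}}

\title{Uniclass automorphisms of buildings of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

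\begin{document}

\begin{abstract}
Neyt, Parkinson and Van Maldeghem classified the automorphisms of thick irreducible spherical buildings whose Weyl displacements lie in one twisted conjugacy class. We extend the classification to all thick buildings of finite rank. Such an automorphism is anisotropic on a spherical residue, its diagram satisfies two explicit conditions, and in relative rank one it is the identity, a polarity, or a collineation fixing an ovoid. These properties are also sufficient. We list the diagrams of affine type, and show that every diagram of affine or simply laced type occurs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(\Delta,\delta)$ be a building of type $(W,S)$, with $S$ finite and with Coxeter graph $\Pi$. An automorphism $\theta$ of $\Delta$ induces an automorphism $\sigma$ of $\Pi$, its \emph{companion}. Following \cite{NPV}, we call $\theta$ \emph{uniclass} if
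$$
\disp(\theta)=\{\delta(C,C^\theta)\mid C\text{ a chamber of }\Delta\}
$$
is contained in one twisted class $\Cl^\sigma(w)=\{v^{-1}wv^\sigma\mid v\in W\}$.

Neyt, Parkinson and Van Maldeghem \cite[Theorem~1]{NPV} determined the uniclass automorphisms of thick irreducible spherical buildings. Their answer is a list of fixed geometries, type by type. The proof rests on the classification of domestic automorphisms, whose $\sE_8$ case was completed in \cite{PVM5}. In \cite{NPV2} they gave a second characterisation for simply laced spherical buildings, in terms of the long root geometry. Both results depend on the opposition relation, and we know of no classification for infinite~$W$, where displacements are typically unbounded \cite{AB2}.

The main result of this paper removes the hypotheses that $\Delta$ is spherical and irreducible. To state it, let $\sigma\in\Aut(\Pi)$, and let $J\subseteq S$ be a spherical subset, with longest element $w_J$, such that $s^\sigma=w_Jsw_J$ for all $s\in J$. By an \emph{orbit} we mean a $\sigma$-orbit $K\subseteq S\setminus J$. We call $K$ \emph{spherical} if $J\cup K$ is spherical. Its \emph{core} $M$ is then the union of the connected components of $J\cup K$ that meet $K$. We say that $(J,\sigma)$ is a \emph{Weyl diagram} if the following hold.
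\begin{itemize}
\item[(D1)] For each spherical orbit $K$, with core $M$, one of the following occurs:
\begin{itemize}
\item[(a)] $M=K$ has type $\sA_1$;
\item[(b)] $M=K$ has type $\sI_2(2m)$ with $m\geq1$;
\item[(c)] $M$ has type $\sI_2(2m)$ with $m\geq 2$, and $|K|=1$;
\item[(d)] $M$ has type $\sB_n$ or $\sD_n$ with $n\geq3$, and $K$ is the first node.
\end{itemize}
\item[(D2)] If $s\in S$ and $s^{\sigma^2}\neq s$, then $s\cdot w_Js^\sigma w_J$ has infinite order.
\end{itemize}
Here $\sI_2(2)=\sA_1\times\sA_1$. The first node of $\sD_3=\sA_3$ is the middle one, and any end node of $\sB_2$ or $\sD_4$ counts as a first node. Condition (D2) is empty if $\sigma^2=1$.

We say that $\theta$ is \emph{anisotropic} on a $J$-residue $R$ if $\delta(C,C^\theta)=w_J$ for all $C\in R$. For a spherical orbit $K$, the $(J\cup K)$-residue containing such an $R$ is stable under $\theta$ and has a direct factor of type $M$. We write $\theta_{R,K}$ for the automorphism induced on this factor.

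\begin{thm1}\label{thm:main}
Let $\theta$ be an automorphism of a thick building of arbitrary type $(W,S)$, with companion $\sigma$. Then $\theta$ is uniclass if and only if there is a subset $J\subseteq S$ with the following properties.
\begin{enumerate}
\item The pair $(J,\sigma)$ is a Weyl diagram, and $\theta$ is anisotropic on at least one $J$-residue.
\item For each such residue $R$ and each spherical orbit $K$, the automorphism $\theta_{R,K}$ is the identity in case \textup{(a)} and a polarity in case \textup{(b)}, and in cases \textup{(c)} and \textup{(d)} its fixed vertices of type $K$ form an ovoid.
\end{enumerate}
If these hold, then $\disp(\theta)=\Cl^\sigma(w_J)$, the element $w_J$ is the unique shortest element of this class, and the residues in $(1)$ are the minimal $\theta$-stable residues.
\end{thm1}

The proof uses no result on domestic automorphisms, no classification of buildings and no machine computation. For spherical buildings the theorem replaces the list in \cite{NPV} by a single criterion, although it does not identify the global fixed geometries named there. As in \cite{NPV}, the anisotropic automorphisms themselves are not classified.

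It follows that the uniclass property can usually be read off from the fixed structure alone. A converse of this kind is left to future work at the end of \cite[\S4]{NPV}.

\begin{cor1}\label{cor:fixed}
Let $\theta$ be a uniclass automorphism of a thick building, with diagram $(J,\sigma)$. Suppose that $\sigma^2=1$ and that each component of $J$ lies in the core of a spherical orbit. If an automorphism $\theta'$ stabilises exactly the same residues as $\theta$, then $\delta(C,C^{\theta'})=\delta(C,C^\theta)$ for every chamber $C$, and $\theta'$ is uniclass.
\end{cor1}

The hypotheses hold, in particular, when the building is irreducible and spherical and $\theta$ is not anisotropic.

In affine type the diagrams can be listed. We use Bourbaki labelling, with extra node $0$. In types $\wt\sB_n,\wt\sC_n,\wt\sD_n$ define the \emph{end diagram} $(a,b)$ as follows. At the left end of $\Pi$, put the nodes $0,\ldots,a-1$ in $J$, except that no node is used if this end is a fork and $a=1$. If this end is a fork, let $\sigma$ exchange $0$ and $1$ exactly when $a$ is odd. Do the same at the right end with $b$, reading $n-i$ for $i$. All other nodes are fixed by $\sigma$.

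\begin{thm1}\label{thm:affine}
Up to automorphisms of $\Pi$, the Weyl diagrams of irreducible affine type are:
\begin{enumerate}
\item the diagram $(\emptyset,1)$ of the identity;
\item the pairs $(J,\sigma)$ in which $\sigma^2=1$, $\sigma$ induces opposition on $J$, and $S\setminus J$ is a single $\sigma$-orbit;
\item the pairs in Table~\textup{\ref{tab:affine}}.
\end{enumerate}
\end{thm1}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c}
Type & $J$, with $\sigma=1$ & $\sigma$, with $J=\emptyset$\\ \hline\hline
$\wt\sA_{2k-1}$, $k\geq2$ & $\{1,3,\ldots,2k-1\}$ & $i\mapsto-i$,\quad $i\mapsto i+k$\\ \hline
$\wt\sB_{2k}$ & $\{1,3,\ldots,2k-1\}$ & \\ \hline
$\wt\sC_{2k}$, $\wt\sD_{2k}$ & $\{1,3,\ldots,2k-1\}$ & $i\mapsto 2k-i$\\ \hline
$\wt\sE_6$ & $\{2,3,4,5\}$, $\{0,1,4,6\}$ & order $2$\\ \hline
$\wt\sE_7$ & $\{2,3,4,5\}$, $\{2,5,7\}$, $\{0,3,5,7\}$ & order $2$\\ \hline
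$\wt\sE_8$ & $\{2,3,4,5\}$, $\{0,2,5,7\}$ & \\ \hline
$\wt\sF_4$ & $\{2,3\}$, $\{0,2\}$ & \\ \hline
$\wt\sG_2$ & $\{1\}$ & \\ \hline\hline
$\wt\sB_n$, $\wt\sC_n$, $\wt\sD_n$ & \multicolumn{2}{c}{the end diagrams $(a,b)$ with $0<a+b<n$}\\ \hline
\end{tabular}
\vspace{6pt}
\caption{Affine Weyl diagrams with at least two orbits}\label{tab:affine}
\end{table}

The next theorem is the analogue of \cite[Corollary~2]{NPV}. We make no existence claim for other Coxeter graphs.

\begin{thm1}\label{thm:exist}
Suppose that $\Pi$ is irreducible affine, or that all its edges have label $3$ or $\infty$. Then every Weyl diagram on $\Pi$ is the diagram of a uniclass automorphism of a thick building of type $\Pi$.
\end{thm1}

For example, let $\Pi$ be the complete graph on four nodes with all labels $3$, let $|J|=1$, and let $\sigma$ rotate the other three nodes. This is a Weyl diagram. So uniclass automorphisms with companion of order $3$ exist, although there are no uniclass trialities \cite{NPV}.

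Some of our conditions have precedents in Coxeter group theory. The three alternatives in Lemma~\ref{lem:panel} are those for the quasiparabolic sets of Rains and Vazirani \cite{RV}. Marberg \cite{Mar} showed that quasiparabolic twisted classes consist of twisted involutions when $W$ is finite, but not in general; compare Lemma~\ref{lem:finite}. For $J=\emptyset$ and $\sigma^2=1$, condition (D1) is Hultman's ``no odd flip'' condition \cite{Hul}. Working with the residues of type $J\cup K$ is standard in the theory of descent \cite{MPW}. Arguments taken from \cite{NPV} are credited where they occur.

Section~\ref{sec:1} fixes notation. Sections~\ref{sec:2} and~\ref{sec:3} give the necessity of the conditions in Theorem~\ref{thm:main}. Section~\ref{sec:4} contains the main step, a local-to-global principle, and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}. Theorems~\ref{thm:affine} and~\ref{thm:exist} are proved in Sections~\ref{sec:5} and~\ref{sec:6}.

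\section{Background and preliminary results}\label{sec:1}

\subsection{Coxeter groups and roots}
Let $V$ be the standard reflection representation of $W$, with basis $(\alpha_s)_{s\in S}$ and form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $\hgt$ be the linear form with value $1$ on each $\alpha_s$. For $L\subseteq S$ we use the usual notation $W_L$, $V_L$, $\Phi_L$.

Given $\sigma\in\Aut(\Pi)$, the group $W\rtimes\langle\sigma\rangle$, with $\sigma w\sigma^{-1}=w^\sigma$, acts on $V$ by $\sigma\alpha_s=\alpha_{s^\sigma}$. The map $w\mapsto w\sigma$ turns $\sigma$-conjugacy into conjugacy under $W$. Put $\ell(w\sigma^i)=\ell(w)$ and $N(x)=\{\beta\in\Phi^+\mid x^{-1}\beta<0\}$, so that $|N(x)|=\ell(x)$. We use the following standard facts \cite{AB,Bou}.
\begin{itemize}
\item[(F1)] We have $\ell(xy)=\ell(x)+\ell(y)$ if and only if $N(x^{-1})\cap N(y)=\emptyset$, and then $N(xy)=N(x)\sqcup xN(y)$.
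\item[(F2)] For roots $\beta\neq\pm\gamma$, the product of the two reflections has finite order if and only if $|B(\beta,\gamma)|<1$. In that case some element of $W$ maps both roots into $\Phi_I$, with $I$ spherical of size $2$, and maps $\beta$ to a simple root. If $B(\beta,\gamma)\leq-1$, then infinitely many roots are nonnegative combinations of $\beta$ and $\gamma$.
\item[(F3)] A subset $L$ is spherical if and only if $B$ is positive definite on $V_L$, if and only if $\Phi_L$ is finite.
\item[(F4)] The group $W$ is discrete in $\mathsf{GL}(V)$. Hence a bounded subset of $V$ contains only finitely many roots.
\end{itemize}

\subsection{Straight elements}
Let $x\in W\sigma$. We call $u\in W$ \emph{$x$-straight} if $\ell(u^{-1}xu)=\ell(x)+2\ell(u)$.

\begin{lemma}\label{lem:straight}
Let $x\in W\sigma$ and $u\in W$.
\begin{enumerate}
\item Suppose that $u=u_1u_2$ with $\ell(u)=\ell(u_1)+\ell(u_2)$. Then $u$ is $x$-straight if and only if $u_1$ is $x$-straight and $u_2$ is $u_1^{-1}xu_1$-straight.
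\item The element $u$ is $x$-straight if and only if $N(u)$ is disjoint from each of $N(x)$, $N(x^{-1})$ and $xN(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because conjugating by $v$ increases length by at most $2\ell(v)$. For (2), apply (F1) to $x\cdot u$ and then to $u^{-1}\cdot xu$.
\end{proof}

Suppose that $J$ is spherical and $\sigma$ induces opposition on $J$. Then $z=w_J\sigma$ acts as $-1$ on $V_J$, centralises $W_J$, and satisfies $z^2=\sigma^2$. It permutes $\Phi^+\setminus\Phi_J$, and
\begin{equation}\label{eq:straight}
u\text{ is $z$-straight}\iff N(u)\cap\Phi_J=\emptyset\text{ and }N(u)\cap zN(u)=\emptyset.
\end{equation}

\subsection{Buildings}
We regard residues as sets of chambers, and use the standard properties of projections \cite[Chapter~5]{AB}. In a generalised polygon, distances between vertices are measured in the incidence graph. An \emph{ovoid} of a generalised $2m$-gon is a set of pairwise opposite vertices such that every vertex is within distance $m$ of one of them; this includes spreads. An \emph{ovoid} of a polar space is a set of points meeting each maximal singular subspace exactly once. A \emph{polarity} of a generalised polygon is an automorphism of order $2$ that exchanges the two types.

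\section{Displacement spectra}\label{sec:2}

In this section $\theta$ is an automorphism of a thick building $\Delta$, with companion $\sigma$. For a chamber $C$ put
$$
\sd(C)=\delta(C,C^\theta)\sigma\in W\sigma .
$$

\subsection{Panels and galleries}
The use of parity below comes from \cite[\S2.2]{NPV}.

\begin{lemma}\label{lem:panel}
The automorphism $\theta$ is uniclass if and only if $\ell(\sd(C))$ has the same parity for all chambers $C$. In that case, let $x=\sd(C)$ and let $P$ be the $s$-panel of $C$. Then one of the following holds:
\begin{itemize}
\item[(i)] $sxs=x$, and $\sd$ is constant on $P$;
\item[(ii)] $\ell(sxs)=\ell(x)+2$, and $\sd=sxs$ on $P\setminus\{C\}$;
\item[(iii)] $\ell(sxs)=\ell(x)-2$, and $\sd=sxs$ on one chamber of $P$ and $\sd=x$ on the others.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugate elements have lengths of equal parity. Conversely, suppose that the parity is constant, and let $y$ be the shortest element of $\langle s\rangle x\langle s\rangle$. If $sy=ys$ then $\sd(P)\subseteq\{y,sy\}$, and (i) follows.

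Otherwise $\ell(sys)=\ell(y)+2$, and the projections of $P^\theta$ and $P^{\theta^{-1}}$ to $P$ are single chambers $A$ and $A'$. For $D\in P$ we have $\sd(D)=s^\epsilon ys^{\epsilon'}$, where $\epsilon,\epsilon'\in\{0,1\}$ vanish exactly when $D=A$ and $D=A'$, respectively. If $A\neq A'$, then $\sd(A)=ys$, while a third chamber of $P$ has value $sys$, of the other parity. So $A=A'$, which gives (ii) or (iii). Since $\Delta$ is connected, $\theta$ is uniclass.
\end{proof}

Let $\theta$ be uniclass. The lemma shows that the image of $\sd$ is a full class under $W$, and that $\theta$ is uniclass on every stable residue. It also shows that
\begin{equation}\label{eq:signs}
x\alpha_s\text{ and }x^{-1}\alpha_s\text{ have the same sign, for all $s\in S$ and all $x$ in the class.}
\end{equation}

The next lemma is a variant of \cite[Lemma~2.12]{NPV}.

\begin{lemma}\label{lem:gallery}
Let $u$ be $x$-straight.
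\begin{enumerate}
\item If $\sd(D)=x$ and $\delta(D,C)=u$, then $\sd(C)=u^{-1}xu$.
\item If $\theta$ is uniclass and $\sd(C)=u^{-1}xu$, then there is a chamber $D$ with $\delta(D,C)=u$ and $\sd(D)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), minimal galleries through $C,D,D^\theta,C^\theta$ concatenate to a gallery of reduced type. For (2), apply Lemma~\ref{lem:panel}(iii) along a reduced word for $u$, starting from its last letter.
\end{proof}

\subsection{The class of a uniclass automorphism}
For the rest of this section $\theta$ is uniclass, and ``the class'' is the image of $\sd$. For twisted involutions the following lemma goes back to Richardson \cite{Ric}; see also \cite[\S1.3]{NPV}. Here we cannot assume that the class consists of involutions.

\begin{lemma}\label{lem:min}
A shortest element $x$ of the class has the form $w_J\sigma$, where $J$ is spherical and $\sigma$ induces opposition on $J$. If $\sd(C)=x$, then $\theta$ is anisotropic on the $J$-residue of $C$.
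\end{lemma}

\begin{proof}
Let $J$ be the set of left descents of $x$, which is spherical. By minimality, each $s\in J$ falls under Lemma~\ref{lem:panel}(i). So $x$ acts as $-1$ on $V_J$, and $\sd$ is constant on the $J$-residue of $C$.

The element $y=w_Jx$ permutes the $\alpha_s$ with $s\in J$. Suppose that $y$ has a left descent $t$. Then $t\notin J$, and $y^{-1}\alpha_t$ is a negative root outside $\Phi_J$. Hence $x^{-1}\alpha_t\in y^{-1}\alpha_t+V_J$ is negative, so $t\in J$, a contradiction. Thus $y=\sigma$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $x$ be in the class and let $\beta\in\Phi$. If the reflections in $\beta$ and $x\beta$ generate a finite group, then $x^2\beta=\beta$.
\end{lemma}

\begin{proof}
We may assume that $x\beta\neq\pm\beta$. By (F2), after conjugating $x$ we have $\beta=\alpha_s$ and $\gamma=x\beta\in\Phi_I$, with $I=\{s,t\}$ spherical. Put $\gamma'=x^{-1}\beta$ and $w=sw_I$. Then $w^{-1}\beta$ is simple, and $w^{-1}$ changes the sign of exactly the roots in $\Phi_I\setminus\{\pm\beta\}$.

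Apply \eqref{eq:signs} to $x$ and to $w^{-1}xw$. The roots $\gamma,\gamma'$ have the same sign, and so do $w^{-1}\gamma,w^{-1}\gamma'$. Therefore $\gamma'\in\Phi_I\setminus\{\pm\beta\}$. Now $\gamma$ and $\gamma'$ are unit vectors in the Euclidean plane $V_I$, on the same side of $\RR\beta$, and $B(\gamma,\beta)=B(\beta,\gamma')$. So $\gamma=\gamma'$.
\end{proof}

The next lemma reduces to the case of odd polygons in \cite[Theorem~4.1]{NPV}. We include a direct argument.

\begin{lemma}\label{lem:odd}
Let $I=\{s,t\}$ with $m_{st}=2n+1$ and $n\geq 1$. No element of the class stabilises $V_I$ and acts on it as a reflection.
\end{lemma}

\begin{proof}
Suppose that $x=\sd(C)$ does so. Let $R$ be the $I$-residue of $C$, and let $y$ be the shortest element of $W_Ix$. As $y$ normalises $I$, the map $\varphi:D\mapsto\proj_R(D^\theta)$ is an automorphism of $R$, and $\sd(D)=\delta(D,D^\varphi)y$. By parity, $\varphi$ is uniclass. We may therefore assume that $S=I$ and $\theta=\varphi$.

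\emph{Case 1: $\sigma=1$.} The class consists of all reflections of $W$. So $\theta$ fixes a point $p$ and a line $L$, but no chamber. Two distinct fixed vertices must be opposite, since otherwise the geodesic between them is fixed. As $2n+1$ is odd, $p$ and $L$ are the only fixed vertices, and they are at distance $2n+1$.

Let $v$ be a vertex at distance $n$ from $p$, and let $v_1,v_2$ be two neighbours of $v$ at distance $n+1$ from $p$. By Lemma~\ref{lem:gallery}(1) the chambers $\{v,v_i\}$ have value $w_I$. By Lemma~\ref{lem:gallery}(2) each of them is at gallery distance $n$ from a chamber on $L$. Since $v$ is at distance at least $n+1$ from $L$, both $v_i$ are at distance $n$ from $L$. This gives two geodesics of length $n+1<2n+1$ from $v$ to $L$, a contradiction.

\emph{Case 2: $\sigma\neq1$.} The class consists of the $w\sigma$ with $\ell(w)$ even. List them as $x_k$, $-n\leq k\leq n$, where $x_k$ is the conjugate of $\sigma$ by the alternating word of length $|k|$ starting with $s$ if $k>0$, and with $t$ if $k<0$. Then $\ell(x_k)=2|k|$. Conjugation by a generator changes $k$ by at most $1$, and $x_{\pm n}$ commutes with the generator that does not shorten it.

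Let $F$ be a chamber with value $x_0$, and let $E$ be opposite $F$, with value $x_k$. Along the minimal gallery from $F$ to $E$ starting with type $s$, the index rises to $n$ in the first $n$ steps and stays there in the next step. Only $n$ steps remain, so $k\geq0$. The other minimal gallery gives $k\leq0$. Thus every chamber opposite $F$ has value $x_0$.

Now choose $E$ with value $x_n$ as far from $F$ as possible. It is not opposite $F$, so in some panel of $E$ all other chambers are further from $F$. There are at least two of them, and by Lemma~\ref{lem:panel} at most one has a value different from $x_n$. This is a contradiction.
\end{proof}

\section{Relative rank one}\label{sec:3}

\begin{prop}\label{prop:diagram}
Let $\theta$ be a uniclass automorphism of a thick building, and let $z=w_J\sigma$ be a shortest element of its class. Then $(J,\sigma)$ is a Weyl diagram.
\end{prop}

\begin{proof}
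Since $z^2=\sigma^2$ and $zsz^{-1}=w_Js^\sigma w_J$, Lemma~\ref{lem:finite} gives (D2). Let $K$ be a spherical orbit with core $M$. The same lemma shows that $z^2=1$ on $V_M$, so $|K|\leq2$.

If $M$ is disconnected, then $\sigma$ exchanges its two components. As $\sigma$ preserves each component of $J$, we get $M=K$, which is (b) with $m=1$. So assume that $M$ is connected. If $|M|=1$ we have (a).

The involution $z$ acts as $-1$ on $V_{J\cap M}$, and acts on the quotient $V_M/V_{J\cap M}$ by permuting $K$. Its fixed space in $V_M$ is therefore the line spanned by $\lambda=\alpha_s+z\alpha_s$, where $s\in K$. Thus $-z$ acts on $V_M$ as the reflection $r_\lambda$. If $|M|=2$, then $z$ is itself a reflection of $V_M$, and Lemma~\ref{lem:odd} gives (b) or (c).

Let $|M|\geq3$. The vector $\lambda$ is dominant for $M$, and $K=\{t\in M\mid B(\lambda,\alpha_t)\neq0\}$. Suppose first that $\lambda$ is proportional to a root, conjugate under $W_M$ to $\alpha_r$ say. Then a conjugate of $z$ acts as a reflection on every plane $V_{\{r,t\}}$ with $t\in M\setminus\{r\}$. By Lemma~\ref{lem:odd}, $r$ lies on no edge of $M$ with odd label. So $M$ has type $\sB_n$ and $r$ is its last node. In the usual coordinates the dominant vector $\lambda$ is then proportional to $e_1$, and we have (d).

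If $\lambda$ is not proportional to a root, then $\lambda^\perp$ meets an open Weyl chamber of $W_M$. The symmetry $r_\lambda$ of $\Phi_M$ stabilises this chamber. So it is conjugate to a graph automorphism which is a reflection, and such an automorphism moves exactly two nodes. Hence $M$ has type $\sD_n$ and $\lambda$ is conjugate to a multiple of $\alpha_n-\alpha_{n-1}$. Again $\lambda$ is proportional to $e_1$, and we have (d).
\end{proof}

Let $(M,K)$ be as in (D1), and let $z=w_{M\setminus K}\sigma$. Then
\begin{equation}\label{eq:rankone}
\text{every $W_M$-conjugate of $z$ equals $u^{-1}zu$ for a $z$-straight $u\in W_M$.}
\end{equation}
Indeed, it suffices to take the following elements $u$:
\begin{itemize}
\item[(a)] $u=1$;
\item[(b)] all words of length at most $m$;
\item[(c)] the alternating words of length at most $m-1$ that start in $K$;
\item[(d)] $u_i=s_1\cdots s_{i-1}$ for $1\leq i\leq n$, and in type $\sD_n$ also $u_n'=s_1\cdots s_{n-2}s_n$.
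\end{itemize}
In (d) we have $z=\mathrm{diag}(1,-1,\ldots,-1)$, and straightness follows from \eqref{eq:straight}. Conjugation by $u_i$ moves the entry $1$ to position $i$, and $u_n'$ has the same effect as $u_n$.

\begin{prop}\label{prop:rankone}
Let $\varphi$ be an automorphism of a thick building of type $M$, with companion $\sigma$, and suppose that some chamber has value $z$. Then $\varphi$ is uniclass if and only if it is the identity in case \textup{(a)}, it is a polarity in case \textup{(b)}, and its fixed vertices of type $K$ form an ovoid in cases \textup{(c)} and \textup{(d)}.

In cases \textup{(c)} and \textup{(d)}, any automorphism whose fixed vertices of type $K$ form an ovoid is anisotropic on the residue of each of these vertices.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:gallery}, $\varphi$ is uniclass if and only if every chamber $C$ satisfies $\delta(D,C)=u$ for some chamber $D$ with value $z$ and some $u$ in the list above. Case (a) is clear.

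(b) Let $\varphi$ be a polarity. The two generators are not conjugate, so the case $sy=ys$ in the proof of Lemma~\ref{lem:panel} does not occur. Moreover $A=A'$ there, because $\varphi=\varphi^{-1}$. So the parity is constant and $\varphi$ is uniclass.

Conversely, let $\varphi$ be uniclass and let $C$ be a chamber. There is an alternating gallery of length $m$ from a fixed chamber $F$, through $C$, to a chamber $E$ with value $w_M\sigma$. Apply Lemma~\ref{lem:gallery}(2) to $E$ with the other alternating word of length $m$. This extends the gallery to an alternating one of length $2m$, ending in a fixed chamber $F'$. The type preserving map $\varphi^2$ fixes $F$ and $F'$, hence this gallery, and hence $C$.

(c) Let $\varphi$ be uniclass. It fixes no chamber, so its fixed vertices are pairwise opposite. Each chamber has a vertex within distance $m-1$ of a fixed vertex of type $K$. So these fixed vertices form an ovoid.

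Conversely, let them form an ovoid $O$, so that $|O|\geq2$. If a neighbour of $o\in O$ were fixed, its geodesic to another element of $O$ would be fixed. This would give an element of $O$ at distance $2$ from $o$. So all chambers on $o$ have value $z$. The two vertices of any chamber are within distance $m$ of $O$, and by parity one of them is within distance $m-1$. Hence $\varphi$ is uniclass.

(d) We work in the polar space whose points have type $K$. A chamber $C$ is a flag $U_1\subset\cdots\subset U_n$ of singular subspaces, with two choices of $U_n$ in type $\sD_n$. A point $o$ lies in $U_i\setminus U_{i-1}$ exactly when $\delta(D,C)=u_i$ for some chamber $D$ on $o$. In type $\sD_n$ the elements $u_n$ and $u_n'$ correspond to the two choices of $U_n$.

Let $\varphi$ be uniclass. By Lemma~\ref{lem:gallery}(2), every maximal singular subspace contains a fixed point. The only conjugate of $z$ in $W_{M\setminus K}\sigma$ is $z$, so $\varphi$ is anisotropic on the residue of each fixed point. In particular no two fixed points are collinear, and they form an ovoid.

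Conversely, let the fixed points form an ovoid $O$. We follow the proof of \cite[Theorem~4.4]{NPV} to show that no point $p\notin O$ is collinear with $p^\varphi$. If it is, let $U$ be a maximal singular subspace containing both. Choose a hyperplane $H$ of $U$ containing $p$, but neither $p^\varphi$ nor the point of $U\cap O$. A second maximal singular subspace through $H$ contains a point $o\in O\setminus U$. Being fixed and collinear with $p$, the point $o$ is collinear with $p^\varphi$. So it is collinear with all of $U$, which is absurd.

Now let $U$ be a singular subspace through $o\in O$. No point of $U\setminus\{o\}$ is collinear with all of $U^\varphi$, so $U$ and $U^\varphi$ are opposite in the residue of $o$. Thus $\varphi$ is anisotropic on this residue. Since every maximal singular subspace meets $O$, the automorphism $\varphi$ is uniclass.
\end{proof}

\section{Classification of uniclass automorphisms}\label{sec:4}

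In the first two subsections $(J,\sigma)$ is a Weyl diagram, $z=w_J\sigma$, and ``straight'' means $z$-straight. Let $K$ be a spherical orbit and $L=J\cup K$. By (D1), $z^2=1$ on $V_L$, and opposition in $L$ preserves $K$ and $J$. Hence $w_L$ commutes with $z$.

\subsection{Walls that cross their images}
The following lemma extends (D2) from simple roots to all roots.

\begin{lemma}\label{lem:cross}
If $\beta\in\Phi$ and $B(\beta,z\beta)>-1$, then $z^2\beta=\beta$.
\end{lemma}

\begin{proof}
For $s\notin J$ put $\mu_s=\alpha_s+z\alpha_s$ and $q_s=B(\alpha_s,z\alpha_s)$. The root $z\alpha_s$ is $\alpha_{s^\sigma}$ plus a nonnegative combination of the $\alpha_j$ with $j\in J$. Also $\mu_s\perp V_J$, because $z=-1$ on $V_J$.

\emph{Step 1: if $q_s\leq-1$, then $B(\alpha_t,\mu_s)\leq0$ for all $t\in S$.} For $t\in J$ the value is $0$. For $t\in\{s,s^\sigma\}$ it is $1+q_s$, since $\alpha_{s^\sigma}\in z\alpha_s+V_J$. For any other $t$, the vector $\mu_s$ is a nonnegative combination of simple roots other than $\alpha_t$.

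\emph{Step 2: if $q_s>-1$, then the orbit $K$ of $s$ is spherical.} If $s^\sigma\neq s$ then $q_s\leq0$, so (D2) and (F2) give $s^{\sigma^2}=s$. Let $\alpha'$ be the average of the $W_J$-orbit of $\alpha_s$, which is the component of $\alpha_s$ orthogonal to $V_J$. Then $\mu_s=\alpha'+z\alpha'$, and $B(\mu_s,\mu_s)=2+2q_s>0$. If $|K|=1$, then $V_{J\cup K}=V_J\perp\RR\mu_s$. If $|K|=2$, then $V_{J\cup K}=V_J\perp\RR\mu_s\perp\RR\nu$ with $\nu=\alpha'-z\alpha'$. Here $B(\alpha',z\alpha')=B(\alpha_s,z\alpha')\leq0$, so $B(\nu,\nu)\geq B(\mu_s,\mu_s)>0$. In both cases (F3) applies.

\emph{Step 3.} The hypothesis excludes $\beta\in\Phi_J$, and we may assume that $\beta=\sum c_s\alpha_s$ is positive. Then
$$
0<1+B(\beta,z\beta)=B(\beta,\beta+z\beta)=\sum_{s\notin J}c_sB(\beta,\mu_s).
$$
So $B(\beta,\mu_s)>0$ for some $s\notin J$. By Steps 1 and 2, the orbit $K$ of $s$ is spherical. Put $L=J\cup K$. If $\beta\in\Phi_L$ we are done. Otherwise $w_L\beta$ is a positive root satisfying the same hypothesis, and it suffices to prove the lemma for $w_L\beta$.

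To see that this process stops, let $h=\sum_{w\in W_J}\hgt\circ w$. This linear form is $z$-invariant, and $h\geq\hgt$ on $\Phi^+\setminus\Phi_J$. By (F4), only finitely many roots in $\Phi^+\setminus\Phi_J$ have $h$ below a given bound. The fixed space of $z$ in $V_L$ is $\RR\mu_s$, and $w_L\mu_s=-\mu_s$. Its orthogonal complement in $V_L$ is the $(-1)$-eigenspace of $z$, on which $h$ vanishes. Therefore
$$
h(w_L\beta)=h(\beta)-2\frac{B(\beta,\mu_s)}{B(\mu_s,\mu_s)}h(\mu_s)<h(\beta).\qedhere
$$
\end{proof}

\subsection{A local-to-global principle}

\begin{prop}\label{prop:ltg}
Let $\theta$ be an automorphism of a thick building with companion $\sigma$, and let $\cB$ be a nonempty set of chambers with value $z$. Assume the following for every residue $Q$ that meets $\cB$ and has type $J$, or type $J\cup K$ with $K$ a spherical orbit:
\begin{center}
$\theta$ is uniclass on $Q$, and $\cB$ contains every chamber of $Q$ with value $z$.
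\end{center}
Then for every chamber $C$ there is $D\in\cB$ such that $\delta(D,C)$ is straight. In particular, $\theta$ is uniclass.
\end{prop}

\begin{proof}
Call $C$ \emph{good} if such a $D$ exists. By \eqref{eq:rankone} and Lemma~\ref{lem:gallery}(2), each chamber of a residue $Q$ as above is good, with $D\in Q$.

For $v\in W$ define a linear form on $V$ by
$$
f_v(\gamma)=\sum_{y\in\langle z\rangle}\hgt(v^{-1}y\gamma).
$$
It is $z$-invariant, so it vanishes on $V_J$. If $\gamma\in\Phi^+$ and $f_v(\gamma)<0$, then the $\langle z\rangle$-orbit of $\gamma$ meets $N(v)$. So the number $n(v)$ of such roots is finite. If $g\in W$ commutes with $z$, then $f_{gv}=f_v\circ g^{-1}$.

Let $D\in\cB$, let $u=\delta(D,C)$ be straight, and let $P$ be the $s$-panel of $C$. We show, by induction on $n(us)$, that every chamber of $P$ is good. This suffices, since the building is connected.

The chambers of $P$ are at distance $u$ or $us$ from $D$. So we may assume that $us$ is not straight. By Lemma~\ref{lem:straight}(1) we then have $\ell(us)>\ell(u)$. Thus $N(us)=N(u)\cup\{\beta\}$, where $\beta=u\alpha_s$.

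Whenever $L$ is $J$, or $J\cup K$ with $K$ spherical, we use the following notation. Let $Q$ be the $L$-residue of $D$, let $E=\proj_QC$, and put $u_1=\delta(D,E)\in W_L$ and $u_2=\delta(E,C)$. Then $u=u_1u_2$ and $N(u_2)\cap\Phi_L=\emptyset$. By Lemma~\ref{lem:straight}(1), $u_1$ is straight, and $u_2$ is $x$-straight for
$$
x=\sd(E)=u_1^{-1}zu_1\in W_L\sigma.
$$

\emph{Case 1: $\beta\in\Phi_L$ for some such $L$.} Then $N(u_2s)\cap\Phi_L$ consists of the single root $u_2\alpha_s$. This root must be simple, say $\alpha_t$ with $t\in L$. So $u_2s=tu_2$, and (F1) gives $tN(u_2)=N(u_2)$. By Lemma~\ref{lem:straight}(2), $u_2$ is therefore $txt$-straight as well as $x$-straight.

Let $C'\in P$. There is a chamber $E'$ in the $t$-panel of $E$ with $\delta(E',C')=u_2$. As $\theta$ is uniclass on $Q$, we have $\sd(E')\in\{x,txt\}$. Choose $D'\in\cB\cap Q$ with $\delta(D',E')$ straight. Then $\delta(D',C')=\delta(D',E')u_2$ is straight by Lemma~\ref{lem:straight}(1), so $C'$ is good.

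\emph{Case 2: $\beta$ lies in no such $\Phi_L$.} Since $u$ is straight and $us$ is not, \eqref{eq:straight} shows that $N(us)$ contains $z\beta$ or $z^{-1}\beta$. As $N(us)$ is finite, (F2) gives $B(\beta,z\beta)>-1$. By Lemma~\ref{lem:cross}, the whole $\langle z\rangle$-orbit of $\beta$ lies in $N(us)$. So $f=f_{us}$ satisfies $f(\beta)<0$.

Choose $t\in S$ with $f(\alpha_t)<0$. Then $t\notin J$. Let $K$ be its orbit and put $L=J\cup K$. The form $f$ is constant on the simple roots of $K$, so it is negative on $\Phi_L^+\setminus\Phi_J$. Since $n(us)$ is finite, $L$ is spherical. We use the notation above for this $L$. As $\beta\notin\Phi_L$, we have $N(u_2s)\cap\Phi_L=\emptyset$.

We now replace $D$ by another chamber of $\cB\cap Q$. Let $u_1'=gu_1$ be the shortest element of $W_Jw_Lu_1$, and put $u'=gu=u_1'u_2$. The element $g\in W_Jw_L$ commutes with $z$. The form $f_{u's}=f\circ g^{-1}$ is positive on $\Phi_L^+\setminus\Phi_J$, and $g$ permutes $\Phi^+\setminus\Phi_L$. Hence
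$$
n(u's)<n(us).
$$

We claim that $u_1'$ is straight. By its minimality, $N(u_1')\subseteq\Phi_L^+\setminus\Phi_J$. Suppose that $\gamma$ and $z\gamma$ both lie in $N(u_1')$, which is contained in $N(u's)$. As $z^2=1$ on $V_L$, this gives $f_{u's}(\gamma)<0$, a contradiction. So the claim follows from \eqref{eq:straight}.

Since $u_1'^{-1}zu_1'=x=\sd(E)$, Lemma~\ref{lem:gallery}(2), applied in $Q$, gives $D'\in Q$ with $\sd(D')=z$ and $\delta(D',E)=u_1'$. Then $D'\in\cB$, and $\delta(D',C)=u'$ is straight by Lemma~\ref{lem:straight}(1). By induction, every chamber of $P$ is good.

The last assertion follows from Lemma~\ref{lem:gallery}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be anisotropic on a $J$-residue $R$, and let $K$ be a spherical orbit with core $M$. The $(J\cup K)$-residue $Q$ containing $R$ is the product of its factor of type $M$ and a factor of $R$. The automorphism $\theta$ acts on each factor, and it is anisotropic on the second. So $\theta$ is uniclass on $Q$ if and only if $\theta_{R,K}$ is uniclass.

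If $\theta$ is uniclass, then Lemma~\ref{lem:min} and Proposition~\ref{prop:diagram} give (1), and Proposition~\ref{prop:rankone} gives (2).

Conversely, assume (1) and (2), and let $\cB$ be the union of the $J$-residues on which $\theta$ is anisotropic. By Proposition~\ref{prop:rankone}, $\theta$ is uniclass on each $Q$ as above. By Lemma~\ref{lem:panel}(i), a chamber of $Q$ with value $z$ lies in $\cB$. So Proposition~\ref{prop:ltg} applies, and $\theta$ is uniclass.

Moreover, each chamber $C$ has value $u^{-1}zu$ with $u$ straight, and the values form a full class. So $\disp(\theta)=\Cl^\sigma(w_J)$, with unique shortest element $w_J$. If $C$ lies in a stable residue of type $I$, then $u^{-1}zu\in W_I\sigma$. Straightness gives $J\subseteq I$ and $u\in W_I$, so this residue contains a $J$-residue on which $\theta$ is anisotropic. The latter has no proper stable subresidue, and the proof is complete.
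\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Let $\sigma'$ be the companion of $\theta'$, and let $R$ be a minimal stable residue. The types of the stable residues containing $R$ are the same for $\theta$ and $\theta'$. So $\sigma'$ preserves $J$ and has the same orbits as $\sigma$ on $S\setminus J$. These have size at most $2$, so $\sigma'=\sigma$ on $S\setminus J$.

If $K$ is of type (c) or (d), then $\theta'$ fixes the same ovoid as $\theta$ in the factor of type $M$. By the last assertion of Proposition~\ref{prop:rankone}, it is anisotropic on the factor of $R$ of type $J\cap M$. These sets cover $J$, so $\theta'$ is anisotropic on $R$. By Lemma~\ref{lem:min}, applied in $R$, the map $\sigma'$ induces opposition on $J$. Thus $\sigma'=\sigma$.

Every chamber is at straight distance from a chamber of some such $R$. The result now follows from Lemma~\ref{lem:gallery}(1).
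\end{proof}

\begin{remark}
The exchange of the two factors of $\Delta\times\Delta$ has displacements $(w,w^{-1})$, so it is uniclass. This is case (b) with $m=1$. Thus a uniclass automorphism of a reducible building need not preserve each component, and Proposition~2.9 of the arXiv version of \cite{NPV} needs this amendment. We have not used that proposition.
\end{remark}

\section{The affine case}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Every proper subset of $S$ is spherical, and $S$ is not. Let $(J,\sigma)$ be a Weyl diagram. If $s^{\sigma^2}\neq s$, then the orbit of $s$ has at least three nodes, so the nonzero vector $\mu_s$ from Lemma~\ref{lem:cross} has proper support. But (D2) gives $B(\mu_s,\mu_s)\leq0$, contradicting (F3). So $\sigma^2=1$.

If there is just one orbit, it is not spherical and (D1) is empty. This gives (2). Assume now that there are at least two orbits, so that all are spherical. Call a node of $J$ \emph{isolated} if it has no neighbour in $J$, and call an edge \emph{simple} if its label is $3$. Condition (D1) says the following.
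\begin{itemize}
\item[(R1)] A node outside $J$ that is moved by $\sigma$ has no neighbour in $J$, and is not joined to its image by an edge with odd label.
\item[(R2)] If $s\notin J$ has neighbours in $J$, then they are of one of three kinds: one isolated node, joined to $s$ by an edge with even label; two isolated nodes, joined to $s$ by simple edges; or the first node of a component of type $\sB_k$ $(k\geq2)$ or $\sD_k$ $(k\geq3)$, joined to $s$ by a simple edge.
\end{itemize}
All the pairs listed satisfy these rules, and we check that there are no others.

Let $J=\emptyset$. Outside type $\wt\sA_1$, an edge reversed by a graph automorphism is simple. So (R1) allows the identity and the involutions that reverse no edge. These are the ones in the last column of Table~\ref{tab:affine}, together with the end diagrams supported on forks with $a,b\leq1$.

Let $J\neq\emptyset$. Every component of $J$ has a neighbour outside $J$. By (R2), a component with more than one node is an end piece in types $\wt\sB,\wt\sC,\wt\sD$, is $\{2,3,4,5\}$ in type $\wt\sE$, and is $\{2,3\}$ in type $\wt\sF_4$. There is none in types $\wt\sA$ and $\wt\sG_2$.

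Isolated nodes propagate. If an isolated node is joined to $s$ by a simple edge, then $s$ is joined by a simple edge to exactly one further isolated node. In particular, an isolated node is never joined to a leaf by a simple edge.

In the classical types, an isolated node therefore has three possibilities. It is a leaf on an edge labelled $4$; or it is one of two leaves of a fork which both lie in $J$; or it starts an alternating pattern through the whole graph. The first two are end pieces. The third forces the parity condition in the table and, up to symmetry, $J=\{1,3,\ldots,2k-1\}$. An end diagram $(a,b)$ has $n+1-a-b$ orbits, which gives $a+b<n$.

In the exceptional types, propagation towards a larger component would violate (R2). So either $J$ is that component, or all its nodes are isolated. In the latter case we find the following.
\begin{itemize}
\item[$\wt\sE_6$:] The nodes $2,3,5$ are outside $J$, and $J$ contains all or none of $0,1,4,6$.
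\item[$\wt\sE_7$:] The nodes $1,4,6$ are outside $J$. The set $J$ contains both or neither of $0,3$, both or neither of $5,7$, and an even number of $2,3,5$.
\item[$\wt\sE_8$:] The nodes $3,4,8$ are outside $J$, and hence so are $1,6$. The set $J$ contains all or none of $0,2,5,7$.
\item[$\wt\sF_4$:] The nodes $1,3$ are outside $J$, and hence so is $4$. The set $J$ contains both or neither of $0,2$.
\item[$\wt\sG_2$:] The node $2$ is outside $J$, and hence so is $0$.
\end{itemize}
Up to symmetry these give the sets in the table. Finally, $\sigma$ induces opposition on $J$ and fixes the neighbours of $J$. This determines $\sigma$, except on a fork disjoint from $J$ and its neighbours, where the two choices correspond to the parameter values $0$ and $1$.
\end{proof}

\section{Existence}\label{sec:6}

The construction below is modelled on the passage from Satake diagrams to involutions; see \cite{Kol} for Kac--Moody algebras. We use the fact that split and quasi-split Kac--Moody groups carry RGD systems, and hence act on thick buildings \cite[Chapter~8]{AB}, \cite{Rem}.

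\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $(J,\sigma)$ be a Weyl diagram on $\Pi$. For the graphs in question, case (b) occurs only with $m=1$.

\emph{Step 1: the group.} Choose a $\sigma$-invariant generalised Cartan matrix with Coxeter graph $\Pi$ such that, in each core of type (c), the node in $J$ is short, and no core of type (d) has root system $\sC_n$. If all labels are $3$ or $\infty$, take the symmetric matrix. In affine type, Theorem~\ref{thm:affine} shows that such a choice is possible except for $\wt\sF_4$ with $J=\{2,3\}$. Let $G$ be the split real Kac--Moody group of adjoint type for this matrix.

In the excepted case, let $G$ instead be the quasi-split real form of the adjoint group of type $\wt\sE_6$, defined by a graph automorphism of order $2$. It has relative type $\wt\sF_4$. The cores $\{1,2,3\}$ and $\{2,3,4\}$ correspond to $\mathfrak{so}(5,3)$ and $\mathfrak{su}(3,3)$, and $J$ corresponds to $\mathfrak{su}(2,2)$.

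Let $\Delta$ be the building of $G$, with root groups $U_\gamma$ and standard torus $T$. The values of the simple roots on an element of $T$ may be prescribed independently. For spherical $L$, the standard $L$-residue $Q_L$ is the building of a real semisimple Lie algebra $\fg_L$. Put $G_L=\langle U_\gamma\mid\gamma\in\Phi_L\rangle$. Then $G_LT$ induces all automorphisms of $\fg_L$ that act trivially on its absolute Dynkin diagram.

\emph{Step 2: local models.} Let $\omega$ be a Cartan involution of $\fg_J$; we modify this choice below for $\wt\sG_2$ with $J=\{1\}$. It is anisotropic on $R=Q_J$. For each spherical orbit $K$, with core $M$, we construct an automorphism $\varphi_K$ of $\fg_M$ with three properties. It satisfies Theorem~\ref{thm:main}(2), it stabilises the standard parabolic subalgebra of type $J\cap M$ and its opposite, and it agrees with $\omega$ on $\fg_{J\cap M}$.

In cases (a) and (b) take $\varphi_K=\sigma$. In case (d), and in case (c) with $m=2$, the algebra $\fg_M$ belongs to a real symmetric or complex hermitian space $H\perp V_0$ of Witt index $n=|M|$. Here $H$ is the hyperbolic plane spanned by the two standard opposite points, and $\fg_{J\cap M}$ belongs to $V_0$. The involution $\omega$ is induced by the map equal to $\pm1$ on the summands of a decomposition $V_0=V_0^+\perp V_0^-$ into definite subspaces of opposite signs, with $\dim V_0^-=n-1$. Extend this map by the identity on $H$. Its fixed isotropic points are those of $H\perp V_0^+$. This subspace has codimension $n-1$ and Witt index $1$, so they form an ovoid.

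It remains to treat the core of type $\sG_2$, where we use the classical Hermitian spread; compare \cite{PVM2}. The points of the hexagon are the isotropic $1$-spaces of trace zero split octonions, and its lines are the $2$-spaces of such octonions with zero multiplication. Choose $v$ of trace zero with $v^2=-1$. Multiplication by $v$ makes $v^\perp$ a complex space, and the stabiliser of $v$ is $\mathsf{SU}(1,2)$. Let $\varphi_K$ be a central element of order $3$ in this stabiliser.

Then $\varphi_K$ fixes no point, so its fixed lines are pairwise opposite. Each point $\langle p\rangle$ in $v^\perp$ lies on the fixed line $\langle p,vp\rangle$, and every line meets $v^\perp$. So the fixed lines form an ovoid. Their residues have the type of the short simple root. Conjugate $\varphi_K$ so that it fixes the two standard opposite lines, and redefine $\omega$ to be its restriction to $\fg_J$. This is again anisotropic on $R$.

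\emph{Step 3: gluing.} In every case $\omega$ acts on the absolute Dynkin diagram of $\fg_J$ as $\sigma$ does. So there is $\theta_0\in G_JT\sigma$ inducing $\omega$. On $\fg_M$, the automorphism $\varphi_K\theta_0^{-1}$ stabilises the two parabolic subalgebras, centralises $\fg_{J\cap M}$, and acts trivially on the absolute diagram. It therefore stabilises the two standard opposite Borel subalgebras. So it is induced by an element $t_K\in T$ on which all simple roots outside $K$ are trivial. Put $\theta=(\prod_Kt_K)\theta_0$. Then $\theta$ induces $\omega$ on $\fg_J$ and $\varphi_K$ on each core. By Proposition~\ref{prop:rankone}, it is uniclass on $Q_L$ for every $L=J\cup K$ with $K$ spherical.

\emph{Step 4: the other residues.} Let $Z$ be the centraliser of $\theta$ in $G$. We claim that every stable $J$-residue of $Q_L$ is a $Z$-translate of $R$. In each model these residues are pairwise opposite in $Q_L$, and there are at least three of them. One is the standard opposite $R^-$ of $R$.

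The groups $U^\pm=\langle U_{\pm\gamma}\mid\gamma\in\Phi_L^+\setminus\Phi_J\rangle$ are normalised by $\theta$. They act sharply transitively on the $J$-residues of $Q_L$ opposite $R$ and $R^-$, respectively. So the element of $U^-$ that takes $R$ to a given stable residue $R'\neq R^-$ commutes with $\theta$. If $R'\neq R$, the same is true of the element of $U^+$ that takes $R'$ to $R^-$. This proves the claim.

The union $\cB$ of the $Z$-translates of $R$ now satisfies the hypotheses of Proposition~\ref{prop:ltg}. Hence $\theta$ is uniclass, with diagram $(J,\sigma)$.
\end{proof}

\end{document}
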